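\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\def\demo{\noindent{\bf Proof. }}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
\def\pp{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\II{{\mathcal I}}

\begin{document}
\begin{center}
{\Large\sc Plane Cremona maps:}\\[3pt]
{\Large\sc regularity of the powers of the base ideal and relation type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $I$ be the base ideal of a plane Cremona map of degree $d$, and let $\nu$ be the
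highest multiplicity of a base point of the inverse map. We prove that
$\reg(I^n)=dn+\nu-1$ for every $n\geq 4$, unless nine base points of the inverse are
the base points of a pencil of cubics. The threshold $4$ is optimal. In the exceptional
case the formula holds for $n\geq d$, and no threshold independent of $d$ exists.
We also prove that $\reg(I^n)-dn$ is largest at $n=1$, which answers a question of
Hassanzadeh and Simis in the plane, and we show that this fails in higher dimension.
As a consequence, the relation type of $I$ equals the highest degree of a minimal syzygy
of the base ideal of the inverse. There is no restriction on the characteristic, and
infinitely near base points are allowed.
\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field and let $F\colon\pp^2\dasharrow\pp^2$ be a
Cremona map of degree $d\geq 2$. Write $R=k[x_0,x_1,x_2]$ and $B=k[y_0,y_1,y_2]$ for the
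coordinate rings of the source and the target, and $I\subset R$, $I'\subset B$ for the
base ideals of $F$ and $F^{-1}$. The equations of the graph of $F$ are the equations of
the Rees algebra $\mathcal R(I)$, that is, the syzygies of all the powers $I^n$.

Hassanzadeh and Simis \cite{HS1} proved that $\reg(R/I)\leq 2d-3$ and described the Rees
algebra of a de Jonqui\`eres map. Further families of base ideals are treated in
\cite{RS}. In \cite{HS2} it is shown that $\mathcal R(I)$ is never Cohen--Macaulay for
$d\geq5$, so the usual bounds on its equations are unavailable. Section 2.2 of that paper
asks where the function $\reg(I^n)-dn$ attains its maximum, and tentatively suggests
$n=1$ for Cremona maps.

By general theory this function is eventually constant \cite{CHT,Ko}. For ideals of finite
colength the constant is the regularity of a fiber \cite{EH}. When there are base points,
Chardin \cite{Ch} expresses it through the stalks of the graph over the target. In our
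setting his results give the asymptotic regularity of the saturations $(I^n)^{\rm sat}$,
hence a lower bound for that of $I^n$. They do not say when the function becomes constant.

Our main results are Theorem~\ref{main} and Theorem~\ref{first}. The former says that
$$\reg(I^n)=dn+\nu-1\qquad\mbox{for all } n\geq 4,$$
where $\nu$ is the highest multiplicity of $F^{-1}$, provided $F$ is not of
{\em Halphen type}. By Halphen type we mean that nine base points of $F^{-1}$, proper or
infinitely near, are the base points of a pencil of cubics without fixed part. Thus one
classical character of the map gives the regularity of every power from the fourth on,
however large the degree. For maps of Halphen type the formula holds when $n\geq d$, and it
can fail for all $n\leq\sqrt{d-1}/12$. We do not determine the values in between.
Theorem~\ref{first} confirms the suggestion of \cite{HS2} in the plane. It gives the exact
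relation type and regularity of $\mathcal R(I)$ for every $F$ (Corollary~\ref{rees}).

Section 1 studies the syzygy bundles of the powers on a resolution of $F$. There they are
pulled back from fixed homogeneous bundles on the target, so some of their cohomology does
not depend on $d$. For the first power this viewpoint appears in \cite{GHI}. Our use of
rigidity follows Mukai's lemma as applied in \cite{KO}.

Section 2 starts from a variant of Noether's inequality, which produces a pencil of curves
of degree at most $3$ whose transform has degree less than $\nu$. This controls the powers
modulo a general linear form. We then lift that information to the plane. The section ends
with examples showing that the hypotheses are needed.

\medskip

We fix some notation; see \cite{Alb} for the background. Let $\pi,\rho\colon X\to\pp^2$ be
the minimal resolution of $F=\rho\pi^{-1}$. Then $\pi$ blows up the base points $p_i$ of
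$F$, and $\rho$ blows up the base points $q_1,\ldots,q_r$ of $F^{-1}$, both listed in an
order of blowing up. The total transforms of the exceptional curves are $E_i$ and $G_j$.
Let $L$ and $H$ be the pullbacks of general lines by $\pi$ and $\rho$. Then
$$K=-3L+\sum E_i=-3H+\sum G_j,\qquad L=dH-\sum\nu_jG_j,$$
and the equations of condition are $\sum\nu_j=3d-3$ and $\sum\nu_j^2=d^2-1$. We arrange
that $\nu=\nu_1\geq\cdots\geq\nu_r$ and put $\nu_j=0$ for $j>r$. Let $s$ be the number of
indices with $\nu_j=\nu$. The equations of condition give
$$3\nu>d,\qquad s\nu^2<d^2,\qquad s\leq 8.$$
The degree of a syzygy is the degree of its entries, and $\tau(F)$ denotes the highest
degree of a minimal syzygy of $I$. A sheaf is {\em acyclic} if all its cohomology vanishes.

\section{Syzygy bundles}

\subsection{Passing between the two planes}

For a vector bundle $N$ on $X$ put $N^\flat=(\pi_*N)^{**}$. This is the vector bundle on
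the source that agrees with $N$ away from the base points. In particular,
$N(D)^\flat=N^\flat(D\cdot L)$ for every divisor $D$. We identify $L$ with the line $\pi(L)$.

\begin{Lemma}\label{push}
Let $N$ be a vector bundle on $X$.
\begin{itemize}
\item[{\rm (a)}] There are natural maps
$H^1(X,N)\hookleftarrow H^1(\pi_*N)\twoheadrightarrow H^1(N^\flat)$.
\item[{\rm (b)}] If $H^1(N|_L(1))=0$ then $H^2(N^\flat)=0$. If in addition $H^1(X,N)=0$,
then $R^1\pi_*N=0$, and $H^1(N|_E)=0$ for every effective $\pi$-exceptional divisor $E$.
\end{itemize}
\end{Lemma}
\demo
Part (a) follows from the Leray sequence, since $N^\flat/\pi_*N$ has finite length. In (b),
$H^2(N^\flat(t-1))$ injects into $H^2(N^\flat(t))$ for all $t\geq1$. Hence
$H^2(\pi_*N)=H^2(N^\flat)=0$. The rest follows from the exact sequence
$H^1(X,N)\to H^0(R^1\pi_*N)\to H^2(\pi_*N)$ and the right exactness of $R^1\pi_*$.
\qed

\medskip

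Let $M(D)$ be the kernel of $H^0(D)\otimes\OO\to\OO(D)$, and put $M_n=M(nH)$. Since
$H^0(nH)=B_n$, the graded module of sections of $M_n^\flat$ is the syzygy module of $I^n$.
Therefore
\begin{equation}\label{regs}
\reg(I^n)=dn+\reg(M_n^\flat)-1.
\end{equation}
For any set $J$ of indices, contracting one curve at a time gives
\begin{equation}\label{triv}
R\pi_*\OO\Big(\sum_{i\in J}E_i\Big)=\OO,\qquad R\rho_*\OO\Big(\sum_{j\in J}G_j\Big)=\OO .
\end{equation}
Hence $\OO(K+2L-\sum_{i\in J}E_i)$ and $M_n(G_j)$ are acyclic. So is $\OO(K+G_1)$, by Serre
duality.

Let $z$ be a point of the target and $\nu_z\geq0$ its multiplicity for $F^{-1}$. Evaluation
of forms at $z$ maps $M_n$ onto $\II_z\OO_X$, which is $\OO(-G_j)$ if $z=q_j$. It induces a map
$$\ev_z\colon M_n^\flat\to\OO(-\nu_z),$$
which is surjective off a finite set. For $n=1$ and $z=q_1$ we have the exact sequence
\begin{equation}\label{asc}
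0\to\OO(G_1-H)\to M_1\to\OO(-G_1)\to0 .
\end{equation}
Write $M_1|_L=\OO(\tau-d)\oplus\OO(-\tau)$ with $\tau\geq d/2$. Then (\ref{asc}) gives
Ascenzi's bound \cite{As}
\begin{equation}\label{taubound}
\tau\leq\max\{\nu,d-\nu\}.
\end{equation}

\subsection{The first power is extremal}

\begin{Theorem}\label{first}
One has $\tau(F)=\tau$ and $\reg(I)=d+\tau-1$. For every $n\geq1$,
$$dn+\nu-1\ \leq\ \reg((I^n)^{\rm sat})\ \leq\ \reg(I^n)\ \leq\ dn+\tau-1 .$$
\end{Theorem}
\demo
The map $\ev_{q_1}$ is nonzero. By Serre duality,
$H^1(\widetilde{I^n}(dn+\nu-3))\simeq H^2(M_n^\flat(\nu-3))\neq0$. This proves the first
inequality. The second holds for any ideal.

For the third, put $M=M_1$. We claim that there is a divisor $D$ with
\begin{equation}\label{twist}
D\cdot L=\tau-1,\qquad H^1(X,M(D))=0,\qquad (K+H-D)\cdot H<0 .
\end{equation}
Grant this. The last condition gives $H^2(\OO(D-H))=0$. The Koszul resolution of the ideal
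of a point gives an exact sequence
$$0\to\OO(-H)\otimes B_{n-2}\to M\otimes B_{n-1}\to M_n\to0 .$$
Hence $H^1(X,M_n(D))=0$ and $H^1(M_n|_L(\tau-1))=0$. By Lemma~\ref{push}, $M_n^\flat$ is
$\tau$-regular. On the other hand, $M^\flat(\tau-1)$ is not globally generated, as one sees
on $L$. So $I$ has a minimal syzygy of degree $\tau$, and everything follows from
(\ref{regs}).

It remains to prove the claim. Since $M=\rho^*\Omega_{\pp^2}(1)$, we have $\Ext^1(M,M)=0$,
$M^*=M(H)$ and $c_2(M)=1$. Take a general syzygy of $I$ of the least degree $a$, and
saturate the subsheaf of $M$ that it defines. We get
$$0\to\OO(A)\to M\to\II_Z(A')\to0,\qquad A\cdot L=-a,\quad A+A'=-H,$$
with $Z$ finite. The class $\Delta=A-A'$ satisfies $\Delta^2=4\deg Z-3$. Put
$\gamma=\Delta\cdot L=d-2a$.

\smallskip
{\em Case $\gamma>0$.} Here $\tau=d-a$, and we take $D=K-A'+2L$. Restriction to $L$ shows
that $\Hom(M,\II_Z(A'+K))=0$, so $\Ext^2(\II_Z(A'),M)=0$. Thus $\Ext^1(M,M)$ surjects onto
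$H^1(M(-A))=H^1(M^*(A'))$, and the latter vanishes. The space $H^0(M^*(A')|_L)$ is spanned by
the restriction of the given map $M\to\OO(A')$, and $H^0(M^*(A'-L)|_L)=0$. Two restriction
sequences now give $H^1(M^*(A'-2L))=0$. By duality, $H^1(M(D))=0$.

Put $e=-\Delta\cdot H$. By the Hodge index theorem, the Gram determinant of $L,H,\Delta$ is
nonnegative. This reads
$$e^2+2de\gamma+\gamma^2\leq-\Delta^2(d^2-1)\leq3(d^2-1).$$
So $e<2d$, and $(K+H-D)\cdot H=(1+e)/2-2d<0$.

\smallskip
{\em Case $\gamma=0$.} Here $\tau=a$. The class $\Delta$ lies in the negative definite
lattice spanned by the $E_i$, so $Z=\emptyset$ and $\Delta^2=-3$. Write
$\Delta=\Delta_+-\Delta_-$, where $\Delta_++\Delta_-$ is a sum of three distinct $E_i$. Take
$D=K-A'+2L-\Delta_+$. Then $M(D)$ is an extension of the acyclic line bundles
$\OO(K+2L-\Delta_\pm)$. Moreover $K+H-D=(H+\Delta_++\Delta_-)/2-2L$ has degree at most
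$(1+3d)/2-2d<0$ on $H$.

\smallskip
{\em Case $\gamma<0$.} Now $M^\flat$ is stable, and $\Ext^1(M^\flat,M^\flat)=0$ by
Lemma~\ref{push}(a). Hence $\chi(M^\flat,M^\flat)=1$, that is, $4c_2-c_1^2=3$. A stable
bundle of rank two with this discriminant is a twist of the tangent bundle. So
$\tau=a=(d+1)/2$, and our syzygy vanishes at a general point of the plane. Thus
$\Delta^2\geq1$ and $\Delta\cdot L=-1$. The Hodge index theorem forces $\Delta=-L$, and $Z$
is that single point. Take $D=K-A+2L$. Then $M(D)$ is an extension of
$\II_Z(\sum E_i)$ by $\OO(K+2L)$, and both are acyclic. Finally, $K+H-D=(H-5L)/2$ has
negative degree on $H$.
\qed

\begin{Corollary}\label{rees}
The relation type of $I$ is $\tau(F^{-1})=\reg(I')-d+1$, and
$\reg\mathcal R(I)=\tau(F^{-1})-1$. If $\mu$ is the highest multiplicity of $F$, the
relation type lies between $\max\{\mu,d/2\}$ and $\max\{\mu,d-\mu\}$. In particular it
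equals $\mu$ when $2\mu\geq d$.
\end{Corollary}
\demo
Both $\mathcal R(I)$ and $\mathcal R(I')$ are the bihomogeneous coordinate ring of the graph.
As a $B$-module this ring is $\bigoplus_{a\geq0}I'^a(da)$. Its regularity with respect to
$(y_0,y_1,y_2)$ is therefore $\max_a\{\reg(I'^a)-da\}$. By Theorem~\ref{first} for $F^{-1}$,
this is $\tau(F^{-1})-1$, so the relation type is at most $\tau(F^{-1})$. Conversely, there
are no equations of $x$-degree $0$. Hence a minimal syzygy of $I'$ of degree $\tau(F^{-1})$
is a minimal equation of bidegree $(1,\tau(F^{-1}))$. The bounds follow from
Theorem~\ref{first} and (\ref{taubound}).
\qed

\subsection{Evaluation at a base point}

The next statement is local on the source. The first part of its proof is needed only when
there are infinitely near points.

\begin{Proposition}\label{onto}
Let $z$ be a proper base point of $F^{-1}$ of multiplicity $\nu$. Suppose that $n\geq2$ and
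$H^1(M_n|_L(\nu+1))=0$. Then $\ev_z\colon M_{n+1}^\flat\to\OO(-\nu)$ is surjective.
\end{Proposition}
\demo
Let $G$ be the divisor $G_j$ over $z$. By (\ref{triv}) and Lemma~\ref{push}(b), we have
$R^1\pi_*\OO(G)=0$ and $R^1\pi_*M_n(G)=0$. We first construct an effective $\pi$-exceptional
divisor $E$ such that
\begin{equation}\label{E}
G+E+H \mbox{ is $\pi$-nef},\qquad R^1\pi_*M_n(G+E)=0 .
\end{equation}
The only curve on which $G$ is negative is the strict transform $\Phi_0$ of the exceptional
curve of $z$, and $G\cdot\Phi_0=-1$. The other $\rho$-exceptional curves are orthogonal to
$G$. If $\pi$ does not contract $\Phi_0$, take $E=0$.

Otherwise $\Phi_0$ is the strict exceptional curve of some $p_{b_0}$. Suppose that the strict
exceptional curve $\Phi_i$ of $p_{b_i}$ is contracted by $\rho$. By minimality of $X$ it is
not a $(-1)$-curve, so some point is proximate to $p_{b_i}$. Let $p_{b_{i+1}}$ be the last
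such point. The process ends at a curve $\Phi_l$ with $H\cdot\Phi_l\geq1$. Put
$E=E_{b_1}+\cdots+E_{b_l}$.

By construction, $E\cdot\Phi_0=1$, $E\cdot\Phi_i=0$ for $0<i<l$, and $E\cdot\Phi_l=-1$. On
the other $\pi$-exceptional curves $E$ is nonnegative. This gives the first half of
(\ref{E}).

The curves $\Phi_i$ form a chain. So $G^{(i)}=G-\Phi_0-\cdots-\Phi_{i-1}$ has degree $-1$ on
$\Phi_i$ for $i<l$. As $M_n$ is trivial on these curves, induction shows that $M_n(G^{(i)})$
is acyclic for $i\leq l$. Lemma~\ref{push}(b) gives $H^1(E_{b_i},M_n(G^{(i)}))=0$. Now
$G^{(i)}$ differs from $G+E_{b_1}+\cdots+E_{b_i}$ by a combination of the $E_c$ with
$c<b_i$, and these restrict trivially to $E_{b_i}$. We may therefore add the $E_{b_i}$ to $G$
one at a time and keep the vanishing of $R^1\pi_*$. This proves (\ref{E}).

A $\pi$-nef line bundle is generated by its sections locally over the plane
\cite[Theorem 12.1]{Li}. Together with $R^1\pi_*\OO(G)=0$, this gives
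$R^1\pi_*\OO(2G+E+(n-1)H)=0$. Choose coordinates with $z=(1:0:0)$, and let $g,e$ be the
equations of $G,E$. Then $y_i=gu_i$ for $i=1,2$, where $u_1,u_2\in H^0(H-G)$ have no common
zero. Their Koszul complex
$$0\to\OO(2G+E+(n-1)H)\to\OO(G+E+nH)^2\to\OO(E+(n+1)H)\to0$$
stays exact under $\pi_*$. Over an affine open subset of the source we can thus write
$ey_0^{n+1}=u_1a_1+u_2a_2$. By (\ref{E}), $a_i=\sum_{|\alpha|=n}c_{i\alpha}y^\alpha$ for some
sections $c_{i\alpha}$ of $\OO(G+E)$. Then
$$ge\otimes y_0^{n+1}-\sum_{i,\alpha}c_{i\alpha}\otimes y_iy^\alpha$$
is a section of $M_{n+1}(G+E)$ over this open set. Evaluation at $z$ sends it to the section
$e$ of $\OO(E)$, which generates $\OO(E)^\flat=\OO$.
\qed

\section{The regularity of the higher powers}

Until Theorem~\ref{main} we assume that $d\geq3$, so that $\nu\geq2$.

\subsection{An inequality of Noether type}

Put $\Sigma_j=\nu_1+\cdots+\nu_j$. Cases (A)--(D) below correspond to pencils of lines,
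conics, singular cubics and cubics.

\begin{Lemma}\label{noether}
One of the following holds:
\begin{itemize}
\item[{\rm (A)}] $2\nu>d$;
\item[{\rm (B)}] $2\nu\leq d$ and $\nu+\Sigma_4>2d$;
\item[{\rm (C)}] $2\nu\leq d$, \ $\nu+\Sigma_4\leq2d$, \ $2\nu+\Sigma_6>3d$ and $\nu_7<\nu$;
\item[{\rm (D)}] $2\nu\leq d$, \ $\nu+\Sigma_4\leq2d$, \ $\nu+\Sigma_8>3d$ and $\nu_7+\nu_8>\nu$;
\item[{\rm (E)}] $F^{-1}$ has type $(8;3^7)$.
\end{itemize}
\end{Lemma}
\demo
If $r\leq7$, the Cauchy--Schwarz inequality gives $d\leq8$. The solutions of the equations
of condition with $2\nu\leq d$ are then $(4;2^3,1^3)$, $(6;3^2,2^4,1)$ and $(7;3^4,2^3)$,
which satisfy (B); $(5;2^6)$, which satisfies (C); and $(8;3^7)$.

Let $r\geq8$ and suppose that the lemma fails. Comparing $\nu_7+\nu_8$ with $\nu$, we see that
both $2\nu+\Sigma_6$ and $\nu+\Sigma_8$ are at most $3d$. Append three $1$'s to the sequence
$(\nu_j)$ and divide by $d$. We get a nonincreasing sequence $(u_j)$ with sum $3$ and with
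$Q:=\sum u_j^2>1$. Put $a=u_1$, $b=u_4$, $c=u_6$, $e=u_8$. Then $a\leq1/2$, and the partial
sums satisfy
$$\sigma_4\leq w:=\min\{4a,2-a\},\qquad\sigma_6\leq3-2a,\qquad\sigma_8\leq3-a .$$
We show that $Q\leq1$. The terms with $j>8$ contribute at most $e(3-\sigma_8)$. On a block of
terms lying in $[\beta,\alpha]$ we use $u^2\leq(\alpha+\beta)u-\alpha\beta$.

One block of length $8$ gives $Q\leq3a-a^2+e(3-8a)$. For $a\leq3/8$ this is at most
$6a-9a^2\leq1$. So let $a\geq3/8$; then $3-4a-w\leq0$. Blocks of lengths $4,4$ and of lengths
$4,2,2$ give, respectively,
\begin{align}
Q&\leq(a-e)w+3e+b(3-5a-4e),\label{Q1}\\
Q&\leq(a-c)w+c(3-a)+2e(a-c)+b(3-6a-2c).\label{Q2}
\end{align}
We use (\ref{Q1}) if $e\geq a/2$, and (\ref{Q2}) otherwise. Both bounds are linear in $b$, so
it suffices to check the endpoints. At the lower endpoint ($b=e$, respectively $b=c$), the
inequalities $w\leq2-a$ and $e\leq c$ bound them by $1-(1-a-2b)^2$.

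Now let $b=a$. The function $f(t)=aw+3a-5a^2+t(3-4a-w)$ is nonincreasing. The bound
(\ref{Q1}) is $f(e)\leq f(a/2)$. If $e\leq a/2\leq c$, then (\ref{Q2}) is at most
$f(c)\leq f(a/2)$. If $c\leq a/2$, then (\ref{Q2}) is at most $aw+3a-6a^2+c(3-a-w)-2c^2$.
This increases with $c$ up to $c=a/2$, where it equals $f(a/2)$. Finally,
$$f(a/2)=\begin{cases}1-(2-5a)(1-2a)/2&\mbox{if } a\leq2/5,\\
1-(5a-2)(3a-1)/2&\mbox{if } a\geq2/5,\end{cases}$$
which is at most $1$. This is a contradiction.
\qed

\medskip

Let $Y$ be the blowup of the target at $q_1,\ldots,q_l$, where $l=1,4,6,8,7$ in cases
(A), (B), (C), (D), (E) respectively. Since $\Sigma_2\leq d$ and $\Sigma_5\leq2d$, we have
$s\leq l$ in every case.

The surface $Y$ is a weak del Pezzo surface, that is, $-K_Y$ is nef and big. Indeed, by
\cite{De} this holds unless, among the $l$ points, two are proximate to the same point, four
lie on a line, or seven lie on a conic. As $L$ is nef, these configurations are excluded by
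the following consequences of Lemma~\ref{noether}:
\begin{itemize}
\item in case (B): $\nu_3+\nu_4>\nu$ and $\nu_2+\nu_3+\nu_4>d$;
\item in case (C): $\nu_5+\nu_6>d-\nu\geq\nu$, \ $\nu_3+\cdots+\nu_6>d$ and $\Sigma_6>2d$;
\item in case (D): $\nu_7+\nu_8>\nu$, \ $\nu_5+\cdots+\nu_8>d$ and $\nu_2+\cdots+\nu_8>2d$;
\item in case (E): $4\nu>d$ and $7\nu>2d$, all multiplicities being equal.
\end{itemize}
We use two standard facts about such surfaces (\cite{De}, \cite[Theorem III.1]{Ha}). A nef
divisor $D$ with $-K_Y\cdot D\geq2$ is base point free. If $l=8$, the base scheme of $|-K_Y|$
is one reduced point $o$. We call $F$ {\em exceptional} if (D) holds and $o$ is a base point
of $F^{-1}$. An exceptional map is of Halphen type.

\subsection{Restriction to a general line}

Put $D_n=nH-G_1-\cdots-G_s$. We first split off the contribution of the points of highest
multiplicity.

\begin{Lemma}\label{top}
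For $n\geq3$ there is a generically surjective map $M_n\to T_n$ with kernel $M(D_n)$, where
$T_n$ is a vector bundle filtered by $\OO(-G_1),\ldots,\OO(-G_s)$. Its cokernel is supported
on the base locus of $|D_n|$, which is empty unless $(n,s)=(3,8)$. A general $h\in B_1$
induces isomorphisms $T_n\simeq T_{n+1}$, and $T_n^\flat\simeq\OO(-\nu)^s$.
\end{Lemma}
\demo
On $Y$ the divisors $A_j=nH-G_1-\cdots-G_j$, $j\leq s$, are base point free unless
$(n,j)=(3,8)$. By the snake lemma, $M(A_{j-1})/M(A_j)$ is $\OO(-G_j)$, or $\II_o(-G_8)$ in
the excluded case. Let $T_n$ be the pullback to $X$ of the double dual of $M(A_0)/M(A_s)$.
The form $h$ acts on each piece of the filtration by a nonzero scalar.

For $i<j\leq s$, the class $G_i-G_j$ is orthogonal to $L$ and has square $-2$. So it has the
form $\pm E_a\pm E_b$. Hence, in the basis $L,E_1,E_2,\ldots$, the coefficients of a given
$E_a$ in $G_1,\ldots,G_s$ differ by at most $1$. Let $G$ be the coefficientwise maximum of
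these $s$ classes. Each $G-G_j$ is a sum of distinct $E_a$. By (\ref{triv}), $\pi_*T_n(G)$ is
an iterated extension of copies of $\OO$, and so it is trivial.
\qed

\medskip

Write $P_a=H^0(L,\OO_L(a))$. Call a divisor $D$ on $X$ {\em tame} if
$$H^0(X,D)|_L\cdot P_{\nu-2}=P_{D\cdot L+\nu-2}.$$
Equivalently, $|D|$ has no base point on $L$ and $H^1(M(D)|_L(\nu-2))=0$.

\begin{Lemma}\label{rules}
\begin{itemize}
\item[{\rm (a)}] If $|D|$ has no base point on $L$ and $D\cdot L<\nu$, then $D$ is tame.
\item[{\rm (b)}] Let $D$ be tame, $G$ effective and $D+G$ base point free. If
$G\cdot L<\nu$, then $D+G$ is tame.
\item[{\rm (c)}] Let $D$ be tame and $j\leq s$. Suppose that $D+G_j$ is a base point free
divisor on $Y$ with the same degrees as $-K_Y$ on the components of $G_j$. Then $D+G_j$ is
tame.
\item[{\rm (d)}] If $D$ is tame and $D\cdot L+\nu>\tau$, then $D+H$ is tame.
\end{itemize}
\end{Lemma}
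\demo
(a) Two coprime binary forms of degree $c$ generate all forms of degree at least $2c-1$.

(b) Put $\Xi=G\cap L$. The space $H^0(D+G)\cdot P_{\nu-2}$ contains all forms vanishing on
$\Xi$. So it suffices that it surject onto $H^0(\OO_\Xi)$. This is clear when $\Xi$ has
length less than $\nu$.

(c) Argue as in (b), with $\Xi=G_j\cap L$ of length $\nu$. Let $w_0$ be a section of $D+G_j$
with no zero on $\Xi$. Then $w_0P_{\nu-2}$ is a hyperplane in $H^0(\OO_\Xi)$. In terms of
polynomials of degree less than $\nu$, one sees that it contains $wP_{\nu-2}$ only if $w/w_0$
is constant on $\Xi$. So we must show that $\Xi$ does not map into one fiber of the morphism
defined by $D+G_j$ on $G_j\subset Y$.

On $Y$, the divisor $G_j$ is a chain of $(-2)$-curves followed by a $(-1)$-curve $G_i$. The
morphism embeds $G_i$ and contracts the rest. A fiber is therefore a reduced point or the
divisor $G_j-G_i$. Its pullback to $L$ has length at most $\max\{\nu_{l+1},1\}$ in the first
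case, and length $\nu-\nu_i$ in the second. Both numbers are less than $\nu$.

(d) The hypothesis says that $H^1(M_1|_L(D\cdot L+\nu-2))=0$. That is,
$B_1\cdot P_{D\cdot L+\nu-2}=P_{D\cdot L+d+\nu-2}$.
\qed

\begin{Proposition}\label{line}
\begin{itemize}
\item[{\rm (i)}] Some divisor of the form $3H-\sum_{j\in J}G_j$ is tame.
\item[{\rm (ii)}] One has $h^1(M_n|_L(\nu-2))\leq s$ for all $n\geq n_0$. Here $n_0=3$ if $F$
is not exceptional, and $n_0=d-2\nu+3\leq d-s$ if it is.
\end{itemize}
\end{Proposition}
\demo
By Lemma~\ref{top}, the inequality in (ii) holds whenever $D_n$ is tame. The letters (a)--(d)
refer to Lemma~\ref{rules}.

Suppose first that $F$ is not exceptional. We show that $D_n$ is tame for all $n\geq3$. By
(d) and (\ref{taubound}), tameness passes from $D_n$ to $D_{n+1}$ if $s\nu<nd$ and
$(s-2)\nu<(n-1)d$. Since $s\nu^2<d^2$, this applies for $n=1$, $s=1$; for $n=2$, $s\leq4$;
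for $n=3$, $s\leq7$; and for all $n\geq4$. It remains to start the induction.

In case (A), $D_1$ is tame by (a).

In case (B), no three of $q_1,\ldots,q_4$ are collinear. So $2H-G_1-\cdots-G_j$ is base point
free for $j\leq4$. For $j=4$ it is tame by (a), and then $D_2$ is tame by (b).

In case (C), put $C=-K_Y-G_1$. This class is effective and is nonnegative on every
$(-1)$-class. By the inequalities listed after Lemma~\ref{noether}, a $(-2)$-curve of $Y$
either has class $G_i-G_j$ with $i<j$ or is a line missing $q_1$. So $C$ is nef, hence base
point free, and it is tame by (a). Then $-K_Y$ is tame by (c), and $D_3$ is tame by (b).

In case (E), $D_3=-K_Y$ restricts to a base point free net of degree $3$ on $L$. Thus
$M(D_3)|_L=\OO(-1)\oplus\OO(-2)$, and $D_3$ is tame.

In case (D), $L$ misses the point $o$. So $-K_Y$ is tame by (a), and $D_3$ is tame by (b).
When $s=8$ we must still treat $D_4$. The line through $q_1,q_2$ contains none of
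$q_3,\ldots,q_8$, because $3\nu>d$. So $G'=H-G_1-G_2$ is a $(-1)$-curve on $Y$, and
$G'\cdot L=d-2\nu<\nu$. The divisors
$$-K_Y+G',\qquad -K_Y+H-G_1,\qquad -K_Y+H=D_4$$
are nef and base point free. The first is tame by (b), and the other two by (c).

\smallskip

Now let $F$ be exceptional, with $o=q_j$. The divisor $-K_Y-G_j$ is base point free on $X$.
It is tame by (a), which proves (i).

Consider the map of sheaves on the target
$$H^0(D_4)\otimes P_{\nu-2}\otimes\OO\to\rho_*\OO_L(D_4\cdot L+\nu-2).$$
As in \cite{EH}, we test surjectivity on the fibers of $\rho|_L$. A fiber either has length
less than $\nu$, or is $G_i\cap L$ with $i\leq s$. These two situations were treated in the
proofs of (b) and (c), so the map is surjective. By Serre vanishing, $D_n$ is tame for
$n\gg0$.

Put $N=\bigoplus_{n\geq0}P_{dn+\nu-2}$ and $\overline N=N/BN_0$. Then
$\overline N_n=H^1(M_n|_L(\nu-2))$, so $\dim_k\overline N_n\leq s$ for $n\gg0$. The
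$B$-module $N$ is $1$-regular. Hence $\overline N$ has a presentation $B(-2)^a\to B(-1)^g$,
and (\ref{asc}) gives $g=\dim_k\overline N_1\leq d-2\nu+2$. The $i$-th term of the
Buchsbaum--Rim complex of this presentation is generated in degree at most $g+i$, and the
homology has dimension at most $1$. The standard diagram chase (compare
\cite[Lemma 1.6]{GLP}) gives $\reg\overline N\leq g$. So $\dim_k\overline N_n$ is constant
for $n>g$, which proves the inequality in (ii).

Finally, $\nu>3d-\Sigma_8=3+\sum_{i>8}\nu_i\geq4$. If $s=8$ and $\nu=5$, this would force
$3d=44$. Thus $2\nu\geq s+3$ in all cases, that is, $n_0\leq d-s$.
\qed

\subsection{The main theorem}

Put $\EE_n=M_n^\flat(\nu)$. By (\ref{regs}), we want $\EE_n$ to be $0$-regular.

\begin{Proposition}\label{descent}
For $n\geq n_0$ one has
$$H^2(\EE_n(-2))=0\qquad\mbox{and}\qquad h^1(\EE_n(-1))\leq\min\Big\{s,\binom{n-1}{2}\Big\}.$$
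In this range, $h^1(\EE_n(-1))$ decreases strictly with $n$ until it reaches zero, and then
stays zero.
\end{Proposition}
\demo
{\em Step 1.} Put $V_n=\Hom(\EE_n,\OO)$. By Lemma~\ref{top}, $V_n$ contains $s$ generically
independent maps. By Proposition~\ref{line}(ii) and duality on $L$, we have
$h^0(\EE_n^*|_L)\leq s$. So these maps restrict to a basis of $H^0(\EE_n^*|_L)$. Moreover
$H^0(\EE_n^*|_L(-1))=0$, since a nonzero section would give two linearly independent but
generically proportional elements of $H^0(\EE_n^*|_L)$.

It follows that $\EE_n|_L$ is globally generated, $H^0(\EE_n^*(-1))=0$ and $\dim V_n=s$. In
particular $H^2(\EE_n(-2))=0$. It also follows that the equation of $L$ induces injections
$H^1(\EE_n^*(-2))\to H^1(\EE_n^*(-1))\to H^1(\EE_n^*)$. Dually, it induces surjections
\begin{equation}\label{surj}
H^1(\EE_n(-3))\twoheadrightarrow H^1(\EE_n(-2))\twoheadrightarrow H^1(\EE_n(-1)).
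\end{equation}

{\em Step 2.} Put $W=K+G_1$, so that $W\cdot L=\nu-3$. Since $\OO(W)$ is acyclic,
$$H^1(X,M_n(W))\simeq H^0(W+nH)=\xi\cdot B_{n-3},$$
where $\xi$ is the equation of $G_1+\sum_jG_j$. By Lemma~\ref{push}(a), $H^1(\EE_n(-3))$ is a
subquotient of this space. With (\ref{surj}) this gives the bound $\binom{n-1}{2}$.

Let $D=3H-\sum_{j\in J}G_j$ be tame, as in Proposition~\ref{line}(i). Then $H^0(W+D)$ is
spanned by $\xi$, and $H^0(W+L)$ restricts onto $P_{\nu-2}$. By tameness,
$H^0(W+L)\cdot H^0(D)$ has codimension at most $1$ in $H^0(W+L+D)$. Hence there are
independent linear forms $u,v\in R_1$ with
$$u\xi,\ v\xi\in H^0(W+L)\cdot B_3 .$$
For every $n$, multiplication by $u$ or $v$ is then the zero map from $H^1(X,M_n(W))$ to
$H^1(X,M_n(W+L))$. By Lemma~\ref{push}(a), $u$ and $v$ annihilate $H^1(\EE_n(-3))$. By
(\ref{surj}), they annihilate $H^1(\EE_n(-2))$. Dually, they annihilate $H^1(\EE_n^*(-2))$.

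Let $x$ be the point $u=v=0$ of the source; it does not depend on $n$. The sequence
$0\to\OO(-2)\to\OO(-1)^2\to\II_x\to0$ now gives
$$H^1(\EE_n(-1))^*\simeq H^1(\EE_n^*(-2))\simeq\Lambda_n:=\Hom(\EE_n,\II_x)\subset V_n .$$
This gives the bound $s$.

\smallskip
{\em Step 3.} Each $y\in B_1$ gives a map $M_n\to M_{n+1}$, hence a map
$y^*\colon V_{n+1}\to V_n$ that sends $\Lambda_{n+1}$ into $\Lambda_n$. For general $h$, the
map $h^*$ is bijective for every $n\geq n_0$, by Lemma~\ref{top}. So
$\dim\Lambda_{n+1}\leq\dim\Lambda_n$.

Suppose that these dimensions are equal and positive. The operators $(h^*)^{-1}y^*$ on
$V_{n+1}$ commute, as one sees by lifting to $V_{n+2}$, and they preserve $\Lambda_{n+1}$.
Let $\lambda\in\Lambda_{n+1}$ be a common eigenvector. It is killed by two independent linear
forms, say $y_1,y_2$, which define a point $z$ of the target.

The ideals of two distinct points of a plane have the same product and intersection in
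degrees at least $2$. Hence $M_{n+1}/(y_1M_n+y_2M_n)$ has rank $1$, and $\lambda$ is a
rational multiple of $\ev_z\colon\EE_{n+1}\to\OO(\nu-\nu_z)$. As $\ev_z$ is surjective off a
finite set, the factor is a nonzero form of degree $\nu_z-\nu$. So $\nu_z=\nu$ and the factor
is constant. By Proposition~\ref{onto}, $\lambda$ maps onto $\OO$. This contradicts
$\lambda\in\Lambda_{n+1}$.
\qed

\begin{Theorem}\label{main}
Let $F$ be a plane Cremona map of degree $d\geq2$ with base ideal $I$, and let $\nu$ be the
highest multiplicity of $F^{-1}$. Then
$$\reg(I^n)=\reg((I^n)^{\rm sat})=dn+\nu-1$$
in each of the following cases:
\begin{itemize}
\item[{\rm (i)}] $n\geq4$ and $F$ is not of Halphen type;
\item[{\rm (ii)}] $n\geq d$;
\item[{\rm (iii)}] $n\geq1$ and $2\nu\geq d$.
\end{itemize}
\end{Theorem}
\demo
The lower bound is in Theorem~\ref{first}. That theorem and (\ref{taubound}) also give (iii),
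which covers $d=2$. Let $d\geq3$, and apply Proposition~\ref{descent}. If $F$ is not
exceptional, then $n_0=3$ and $h^1(\EE_3(-1))\leq1$. So $\EE_n$ is $0$-regular for $n\geq4$.
If $F$ is exceptional, then $\EE_n$ is $0$-regular for $n\geq n_0+s$, and $n_0+s\leq d$. This
proves (i) and (ii), the case $n=d=3$ being covered by (iii).
\qed

\begin{Corollary}\label{box}
Suppose that neither $F$ nor $F^{-1}$ is of Halphen type, and let $\mu$ be the highest
multiplicity of $F$. If a minimal equation of $\mathcal R(I)$ has degree $a$ in $x$ and
degree $b$ in $y$, then $b\geq4$ implies $a\leq\nu$, and $a\geq4$ implies $b\leq\mu$.
\end{Corollary}
\demo
The equation is a minimal syzygy of $I^b$ of degree $a$, and a minimal syzygy of $I'^a$ of
degree $b$.
\qed

\subsection{Examples and questions}

The first example shows that $4$ cannot be replaced by $3$.

\begin{Example}
Let $F$ be a general Bertini involution, of type $(17;6^8)$. It has eight base points, so it
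is not of Halphen type. Here $X=Y$ is a del Pezzo surface of degree $1$, and $o$ lies on no
$(-1)$-curve. By Lemma~\ref{top}, the map $\EE_3\to\OO^8$ is not surjective at $\pi(o)$. So
$\Hom(\EE_3,\II_{\pi(o)})\neq0$. This space injects into $H^1(\EE_3^*(-2))$, because
$H^0(\EE_3^*(-1))=0$. Hence $\reg(I^3)>3d+\nu-1$.
\end{Example}

The second shows that maps of Halphen type admit no uniform threshold.

\begin{Example}\label{halphen}
Let $X$ be the blowup of the nine base points of a general pencil of cubics, and let
$m\geq4$. A translation along the elliptic fibration $|-K|$ carries $H$ to
$$L=H+3m(G_9-G_1)-3m^2K .$$
This defines a Cremona map with $d=9m^2+1$ and $\nu=3m^2+3m$. The fibration is a pencil of
cubics in both planes, so the graph has an equation of bidegree $(3,3)$. Its multiples by
$B_{n-3}$ give a subsheaf $\OO_L(\nu-3)^{\binom{n-1}{2}}$ of $\EE_n|_L$. The quotient has
degree
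$$(3n-1)\nu-dn+3\binom{n-1}{2}=9mn-3m^2-3m-n+3\binom{n-1}{2}.$$
This is negative for $1\leq n\leq m/4$, and then $\EE_n$ is not globally generated. Thus
$\reg(I^n)>dn+\nu-1$ for all $n\leq\sqrt{d-1}/12$.
\end{Example}

The third shows that the suggestion of \cite{HS2} fails in higher dimension.

\begin{Example}
In $S=k[t,x_1,x_2,x_3,v,w,z_1,\ldots,z_4]$ put
$$(f_1,f_2,f_3,f_4)=(vx_1^4,\ wx_1^3x_2,\ vx_2^3x_3,\ wx_3^4),\qquad
\mathfrak n=(t,x_1,x_2,x_3,v,w).$$
The ideal $I=t^4\mathfrak n+(t^4z_i+f_i:1\leq i\leq4)$ is the base ideal of a quintic Cremona
map of $\pp^9$, which is a triangular automorphism on $t\neq0$. The $f_i$ and the entries of
their minimal syzygies lie in $\mathfrak n$, so $I:t^4=\mathfrak n$. This gives
$$0\to(S/\mathfrak n)(-4)\to S/I\to S/(t^4,f_1,\ldots,f_4)\to0 .$$
The least common multiple of the $f_i$ has degree $13$. The Taylor complex therefore gives
$\reg S/(f_1,\ldots,f_4)\leq11$. Hence $\reg(I)-5\leq10$.

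Let $Y_i,V,W$ be the target variables that correspond to $t^4z_i+f_i$, $t^4v$, $t^4w$. Then
$$(wY_1-z_1W)^9(wY_3-z_3W)^4-(vY_2-z_2V)^{12}(vY_4-z_4V)$$
is a Rees equation of bidegree $(13,13)$. Set all variables other than $v,w,Y_1,\ldots,Y_4$
equal to zero. This equation becomes $\Theta=w^{13}Y_1^9Y_3^4-v^{13}Y_2^{12}Y_4$. An
arbitrary Rees equation of $I$ becomes a Rees equation of $(f_1,\ldots,f_4)$ that does not
involve the $x_i$. The exponent vectors of $x_1^4,x_1^3x_2,x_2^3x_3,x_3^4$ satisfy a single
primitive relation, so any such equation is a multiple of $\Theta$. Hence every syzygy of
$I^{13}$ of degree less than $13$ specializes to zero, and $I^{13}$ has a minimal syzygy of
degree $13$. Therefore $\reg(I^{13})-5\cdot13\geq12>\reg(I)-5$.
\end{Example}

\begin{Question}
Can the threshold $d$ in Theorem~\ref{main}(ii) be lowered to $C\sqrt d$ for an absolute
constant $C$? By Example~\ref{halphen} this order of growth would be optimal.
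\end{Question}

\begin{Question}
Is the number of minimal equations of $\mathcal R(I)$ bounded by a linear function of $d$,
as it is for de Jonqui\`eres maps \cite{HS1}?
\end{Question}

\begin{thebibliography}{99}

\bibitem{Alb} M. Alberich-Carrami\~nana, {\em Geometry of the Plane Cremona Maps}, Lecture
Notes in Math. {\bf 1769}, Springer, 2002.

\bibitem{As} M.-G. Ascenzi, The restricted tangent bundle of a rational curve in $\pp^2$,
Comm. Algebra {\bf 16} (1988), 2193--2208.

\bibitem{Ch} M. Chardin, Powers of ideals and the cohomology of stalks and fibers of
morphisms, Algebra Number Theory {\bf 7} (2013), 1--18.

\bibitem{CHT} S. D. Cutkosky, J. Herzog and N. V. Trung, Asymptotic behaviour of the
Castelnuovo--Mumford regularity, Compositio Math. {\bf 118} (1999), 243--261.

\bibitem{De} M. Demazure, Surfaces de Del Pezzo II--V, in {\em S\'eminaire sur les
singularit\'es des surfaces}, Lecture Notes in Math. {\bf 777}, Springer, 1980.

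\bibitem{EH} D. Eisenbud and J. Harris, Powers of ideals and fibers of morphisms, Math. Res.
Lett. {\bf 17} (2010), 267--273.

\bibitem{GHI} A. Gimigliano, B. Harbourne and M. Id\`a, On plane rational curves and the
splitting of the tangent bundle, arXiv:1102.1093.

\bibitem{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, On a theorem of Castelnuovo, and the
equations defining space curves, Invent. Math. {\bf 72} (1983), 491--506.

\bibitem{Ha} B. Harbourne, Anticanonical rational surfaces, Trans. Amer. Math. Soc.
{\bf 349} (1997), 1191--1208.

\bibitem{HS1} S. H. Hassanzadeh and A. Simis, Plane Cremona maps: saturation and regularity
of the base ideal, J. Algebra {\bf 371} (2012), 620--652.

\bibitem{HS2} S. H. Hassanzadeh and A. Simis, Bounds on degrees of birational maps with
arithmetically Cohen--Macaulay graphs, J. Algebra {\bf 478} (2017); arXiv:1504.07960.

\bibitem{Ko} V. Kodiyalam, Asymptotic behaviour of Castelnuovo--Mumford regularity, Proc.
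Amer. Math. Soc. {\bf 128} (2000), 407--411.

\bibitem{KO} S. A. Kuleshov and D. O. Orlov, Exceptional sheaves on del Pezzo surfaces,
Russian Acad. Sci. Izv. Math. {\bf 44} (1995), 479--513.

\bibitem{Li} J. Lipman, Rational singularities, with applications to algebraic surfaces and
unique factorization, Publ. Math. IH\'ES {\bf 36} (1969), 195--279.

\bibitem{RS} Z. Ramos and A. Simis, Homaloidal nets and ideals of fat points I, LMS J.
Comput. Math. {\bf 19} (2016), 54--77.

\end{thebibliography}
\end{document}
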